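# The number of indeterminates needed to test universal catenarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative ring of finite Krull dimension $d\ge1$. We prove that $R$ is universally catenarian if $R[X_1,\dots,X_d]$ is catenarian, and that $R$ is a stably strong S-ring if $R[X_1,\dots,X_{d-1}]$ is a strong S-ring. Both numbers are best possible for every $d$, even for integrally closed local domains.

## 0. Introduction

Throughout, rings are commutative and unital, and local rings need not be Noetherian. We write $R[n]$ for $R[X_1,\dots,X_n]$, with $R[0]=R$, and $p[n]$ for the extension to $R[n]$ of a prime ideal $p$. The residue fields of a prime $p$ and of a valuation domain $V$ are denoted by $\kappa(p)$ and $\kappa(V)$. For domains $A\subseteq B$, we write $\mathrm{qf}(A)$ for the quotient field and $\mathrm{t.d.}(B:A)$ for the transcendence degree. Our general references are [9], [16] and [18].

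A ring is *catenarian* if the chains of primes between any two given primes have bounded length and the saturated ones all have the same length. A domain is an *S-domain* if $\operatorname{ht}p[1]=1$ whenever $\operatorname{ht}p=1$. A ring is a *strong S-ring* if all its factor domains are S-domains. A ring $R$ is *universally catenarian* (resp., a *stably strong S-ring*) if $R[n]$ is catenarian (resp., a strong S-ring) for every $n$.

In [21, Theorem 2.6] Ratliff proved that a Noetherian ring $R$ is universally catenarian as soon as $R[1]$ is catenarian. Bouvier, Dobbs and Fontana obtained the same conclusion for going-down domains, and in particular for one-dimensional domains [4], [5]. Whether it holds for all domains was a long-standing question, until Ben Nasr and Jarboui [2] constructed a two-dimensional domain $R$ such that $R[1]$ is catenarian and $R[2]$ is not. This leaves the question whether two indeterminates, or any other fixed number, suffice.

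The strong S-property, introduced by Kaplansky [16], raises the same question. It need not pass from $R$ to $R[1]$ [6], and this led to the study of stably strong S-rings by Malik and Mott [17] and Kabbaj [15]. To our knowledge, it has not been decided whether the property passes from $R[1]$ to $R[2]$.

In this paper we answer both questions in the negative and find the exact number of indeterminates required in each dimension. The main result of Section 1, Theorem 1.9, states that for every ring $R$ of dimension at most $d$, where $d\ge 1$,

$$R[d]\text{ is catenarian}\iff R\text{ is universally catenarian},$$

$$R[d-1]\text{ is a strong S-ring}\iff R\text{ is a stably strong S-ring}.$$

For one-dimensional domains this is [5, Corollary 6.3]. The main result of Section 2, Theorem 2.6, provides for each $d\geq1$ an integrally closed local domain $R$ of dimension $d$ such that

$$R[n]\text{ is catenarian}\iff n\le d-1,$$

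$$R[n]\text{ is a strong S-ring}\iff n\le d-2.$$

These domains are pullbacks, and the catenarity of their polynomial rings is deduced from the heights of the maximal ideals of certain tensor products. In Section 3 we show that fewer indeterminates suffice for Jaffard domains and for rings with finite spectrum, and we close with some examples.

## 1. The upper bound

We begin with some known facts. Catenarity and the strong S-property pass to factor rings and to localizations. In particular, they pass from $R[n]$ to $R[j]$ for $j\le n$.

**(A)** If $R[n-1]$ is a strong S-ring, then $\operatorname{ht}p[n]=\operatorname{ht}p$ for each prime $p$ of finite height, and $\dim R[n]=\dim R+n$. This follows by induction from [16, Theorem 39].

**(B)** If $R[1]$ is catenarian, then $R$ is a strong S-ring [5, Lemma 2.3]. Indeed, for adjacent primes $P\subset Q$ of $R$, the chain $P[1]\subset(P,X)\subset(Q,X)$ is saturated. Hence so is $P[1]\subset Q[1]\subset(Q,X)$.

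**(C)** Let $q$ be a height one prime of a domain $B$. Then $\operatorname{ht}q[1]=1$ if and only if $\kappa(V)$ is algebraic over $\kappa(q)$ for each valuation overring $V$ of $B$ centered on $q$ (cf. [23]).

To see this, suppose $z\in V$ has transcendental residue. Then the kernel of $B[1]\to B[z]$ is a nonzero prime properly contained in $q[1]$. Conversely, if $U$ is such a prime, then $B[1]/U$ is an algebraic extension of $B$. A valuation centered on $q[1]/U$ restricts to a valuation of $\mathrm{qf}(B)$ whose residue field is transcendental over $\kappa(q)$.

**(D)** (Zariski's Main Theorem [22, Chapter IV].) Let $C\subseteq B$ be a finitely generated extension of domains, and let $q$ be a prime of $B$ that is isolated in its fibre. Then there are a module-finite $C$-subalgebra $C_1$ of $B$ and $g\in C_1\setminus q$ with $(C_1)_g=B_g$. In particular, $B$ is algebraic over $C$. If $C$ is integrally closed, it follows that each prime of $C$ contained in $q\cap C$ is the contraction of a prime contained in $q$.

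**(E)** A finitely generated domain extension $C$ of a valuation domain $W$ is flat and finitely presented over $W$ [19]. Hence, if $W$ is a directed union of subrings, there are one of these subrings $R'$ and a flat, finitely presented $R'$-algebra $B'$ such that $C\cong W\otimes_{R'}B'$ [10, 11.2.6].

The first two lemmas will be needed again in Section 2.

**Lemma 1.1.** *Let $G$ be a domain, $\theta$ an indeterminate, and $C$ a domain that is flat over $G[\theta]$. If a height one prime $P$ of $C$ contains a monic polynomial of $G[\theta]$, then $P\cap G=0$.*

**Proof.** By going-down, $P\cap G[\theta]$ has height at most one. It properly contains $(P\cap G)[\theta]$, so the latter ideal is zero. ◇

The next lemma is a form of the equidimensionality of tensor products of fields (see [24] and [20]). We include a proof.

**Lemma 1.2.** *Let $E_1$ and $E_2$ be subfields of a field, with a common subfield $k$ over which $E_1$ is finitely generated. If the ring $\Lambda=E_1[E_2]$ is a field, then it is algebraic over $E_1$ or over $E_2$.*

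**Proof.** Otherwise, there are $z\in E_1$ transcendental over $E_2$ and $u\in E_2$ transcendental over $E_1$.

Since $E_1\otimes_kE_2$ is Noetherian, the kernel of its map onto $\Lambda$ is defined over a finitely generated subextension $E_2'$ of $E_2$ containing $u$. Then $\Lambda=E_1[E_2']\otimes_{E_2'}E_2$, and $E_1[E_2']$ is a field by faithful flatness. So we may assume that $E_2$ is finitely generated too.

Write $E_i=\mathrm{qf}(A_i)$, where $A_i$ is a finitely generated $k$-algebra, $z\in A_1$ and $u\in A_2$. Put $C=A_1[A_2]$. By generic flatness, there is $g\ne0$ in $C$ such that $C_g$ is flat over both $A_1[u]$ and $A_2[z]$.

The image of $\operatorname{Spec}C_g$ in $\operatorname{Spec}k[z,u]$ contains a nonempty open set, so it contains the prime $(z-u^N)$ for some $N\ge1$. Thus $z-u^N$ lies in a height one prime $P$ of $C_g$. By Lemma 1.1, $P\cap A_1=P\cap A_2=0$. The nonzero prime $P\cap C$ therefore survives in $\Lambda$, a contradiction. ◇

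A pair of adjacent primes of $R[n]$ gives a height one prime in a finitely generated extension of a factor domain of $R$. We study such primes in two steps, starting with transcendental extensions.

**Proposition 1.3.** *Let $R\subseteq B$ be a finitely generated extension of domains with $t=\mathrm{t.d.}(B:R)\ge1$. Let $q$ be a height one prime of $B$ such that $p=q\cap R\ne0$, and put $r=\mathrm{t.d.}(\kappa(q):\kappa(p))$. Then:*

**a)** *$\operatorname{ht}q[1]=1$.*

**b)** *Some finitely generated overring $R'$ of $R$ has a height one prime $p'$ lying over $p$ with $\mathrm{t.d.}(\kappa(p'):\kappa(p))=r-t$.*

**Proof.** a) Let $V$ be any valuation overring of $B$ centered on $q$. Put $K=\mathrm{qf}(R)$, $W=V\cap K$ and $C=W[B]\subseteq V$. Let $\mathfrak m$ be the maximal ideal of $W$.

By Noether normalization, there are $Y_1,\dots,Y_e\in C$ whose images in $C/\mathfrak mC$ are algebraically independent over $\kappa(W)$ and make $C/\mathfrak mC$ finite over $\kappa(W)[Y]$. The $Y_i$ are algebraically independent over $W$, since a nontrivial relation could be scaled to have a unit coefficient. Every prime of $C$ containing $\mathfrak mC$ is isolated in its fibre over the integrally closed domain $W[Y]$. In particular, $e=t$ by (D).

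*Claim. If $N\supseteq\mathfrak mC$ is a prime of $C$ with $N\cap B=q$, then $N\cap W[Y]=\mathfrak m[Y]$.*

If not, $N\cap W[Y]$ contains a polynomial $f$ with a unit coefficient. Let $\mathfrak a\subseteq N\cap W[Y]$ be a minimal prime of $(f)$. By Gauss' lemma, $W[Y]/(f)$ is torsion-free over $W$, so $\mathfrak a\cap W=0$. By (D), some prime $N_0\subseteq N$ of $C$ lies over $\mathfrak a$. Thus $N_0\ne0$ and $N_0\cap R=0$. Since $C$ is an overring of $B$ and $p\neq 0$, we obtain $0\subsetneq N_0\cap B\subsetneq q$. This contradiction proves the claim.

Let $N_V$ be the center of $V$ on $C$. By the claim, the residues of the $Y_i$ in $\kappa(V)$ are algebraically independent over $\kappa(W)$. They form a transcendence basis, because $\mathrm{t.d.}(\kappa(V):\kappa(W))\le t$.

Consider the subring $\Lambda=\kappa(q)[\kappa(W)]$ of $\kappa(V)$. It is the localization of $C/N_V$ at the nonzero elements of $B/q$. Its primes correspond to the primes $N\supseteq N_V$ of $C$ with $N\cap B=q$. These all lie over $\mathfrak m[Y]$, so they all equal $N_V$ by incomparability. Hence $\Lambda$ is a field.

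As $\Lambda$ contains the residues of the $Y_i$, the field $\kappa(V)$ is algebraic over $\Lambda$, and $\Lambda$ is transcendental over $\kappa(W)$. Lemma 1.2, applied over $\kappa(p)$, shows that $\Lambda$ is algebraic over $\kappa(q)$. So $\kappa(V)$ is algebraic over $\kappa(q)$, and (a) follows from (C). We have also shown that

$$\mathrm{t.d.}(\kappa(W):\kappa(p))=r-t.$$

b) We first note that every valuation overring $V'$ of $B$ centered on $q$ has rank one. Indeed, a nonzero nonmaximal prime $Q$ of $V'$ would contract to $q$. Then $V'/Q$ would be a nontrivial valuation ring of $\kappa(V'_Q)$ containing $\kappa(q)$. This is impossible, since $\kappa(V'_Q)$ is algebraic over $\kappa(q)$. Finite chains of primes lift to valuation overrings [9, Corollary 19.7]. Therefore, in any overring of $B$, every prime lying over $q$ has height one.

Keep $V$, $W$ and $C$ as above. By (E), there are a finitely generated $R$-subalgebra $R'$ of $W$ and a flat $R'$-algebra $B'$ with $W\otimes_{R'}B'=C$. Flatness implies that $B'$ embeds in $C$. After enlarging $R'$ and replacing $B'$ by its base change, we may assume that $B\subseteq B'$ and that the center $p'$ of $W$ on $R'$ satisfies $\mathrm{t.d.}(\kappa(p'):\kappa(p))=r-t$.

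The center of $V$ on $B'$ has height one. By going-down, $\operatorname{ht}p'\le1$. Since $p'$ contains $p\neq0$, equality holds. ◇

The following consequence extends the theorem that $R[1]$ is an S-domain for every domain $R$ [8, Proposition 2.1].

**Corollary 1.4.** *A domain $B$ that is finitely generated and not algebraic over a subring $R$ is an S-domain.*

**Proof.** Let $q$ be a height one prime of $B$. If $q\cap R=0$, then $B_q$ is Noetherian. Otherwise Proposition 1.3(a) applies. ◇

For algebraic extensions, the number of generators can be bounded in terms of the residue field.

**Proposition 1.5.** *Let $R\subseteq B$ be a finitely generated algebraic extension of domains, $q$ a height one prime of $B$, $p=q\cap R$ and $r=\mathrm{t.d.}(\kappa(q):\kappa(p))$. Then $B$ has an $R$-subalgebra $C$, generated by $r+1$ elements, such that $q_C=q\cap C$ has height one and $\kappa(q)$ is algebraic over $\kappa(q_C)$. Moreover, if $\operatorname{ht}q_C[1]=1$, then $\operatorname{ht}q[1]=1$.*

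**Proof.** Choose $z_1,\dots,z_r\in B$ whose residues form a transcendence basis of $\kappa(q)$ over $\kappa(p)$. Put $C_0=R[z_1,\dots,z_r]$ and $q_0=q\cap C_0$.

Since the extension is algebraic, $q_0\ne0$, so $q$ is minimal in its fibre over $C_0$. It is also maximal there, because $\kappa(q)$ is algebraic over $\kappa(q_0)$. By (D), there is a module-finite $C_0$-subalgebra $C_1$ of $B$ in which $q_1=q\cap C_1$ has height one.

The primes of $C_1$ over $q_0$ are finite in number and pairwise incomparable. Choose $u\in C_1\setminus q_1$ lying in all the others, and put $C=C_0[u]$. Then $q_1$ is the only prime of $C_1$ over $q_C$. By lying-over and going-up, $\operatorname{ht}q_C=1$.

For the last assertion, let $V$ be a valuation overring of $B$ centered on $q$. Then $\kappa(V)$ is algebraic over $\kappa(V\cap\mathrm{qf}(C))$, and we apply (C) to $q_C$ and to $q$. ◇

We now fix some notation. A *test triple* for a ring $R$ is a triple $(P,B,q)$, where $P$ is a prime of $R$, $B$ is a finitely generated algebraic domain extension of $R/P$, and $q$ is a height one prime of $B$. For such a triple we put

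$$p=q\cap(R/P),\qquad r=\mathrm{t.d.}(\kappa(q):\kappa(p)).$$

Thus $p$ is a nonzero prime of $R/P$, and its height is computed in that ring.

**Lemma 1.6.** *Let $R$ be a catenarian ring.*

**a)** *If $(P,B,q)$ is a test triple and $R[r+1]$ is catenarian, then $\operatorname{ht}p=r+1$.*

**b)** *If $\operatorname{ht}p=r+1$ for all test triples, then $R$ is universally catenarian.*

**Proof.** a) We may assume $P=0$. By Proposition 1.5, we may also assume that $B=R[n]/\mathfrak P$ with $n=r+1$. Write $q=\mathfrak Q/\mathfrak P$. Since $B$ is algebraic over $R$, we have $\operatorname{ht}\mathfrak P=n$. The catenarity of $R[n]$, together with (A) and (B), gives

$$n+1=\operatorname{ht}\mathfrak Q=\operatorname{ht}p[n]+\operatorname{ht}(\mathfrak Q/p[n])=\operatorname{ht}p+n-r.$$

b) The hypothesis passes to factor domains, so we may assume that $R$ is a domain. Let $n$ be arbitrary, and let $\mathfrak P\subset\mathfrak Q$ be adjacent primes of $R[n]$ lying over $P\subseteq Q$. We claim that

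$$1+\mathrm{t.d.}(\kappa(\mathfrak Q):\kappa(Q))=\operatorname{ht}(Q/P)+\mathrm{t.d.}(\kappa(\mathfrak P):\kappa(P)).$$

If $P=Q$, this is the dimension formula for affine domains over $\kappa(P)$. Suppose $P\ne Q$. If $R[n]/\mathfrak P$ is algebraic over $R/P$, the claim is the hypothesis. Otherwise it follows from the hypothesis applied to the test triple given by Proposition 1.3(b).

Since $R$ is catenarian, it follows that the function

$$\mathfrak A\longmapsto\operatorname{ht}(\mathfrak A\cap R)-\mathrm{t.d.}(\kappa(\mathfrak A):\kappa(\mathfrak A\cap R))$$

increases by one along each adjacent pair in $R[n]$. Moreover, chains ending at $\mathfrak Q$ have length less than $(n+1)(\operatorname{ht}Q+1)$. Hence $R[n]$ is catenarian. ◇

It remains to bound $r$. Say that a valuation overring $W$ of a domain is *concentrated* at a nonzero prime $p$ if $W$ is not a field and all its nonzero primes contract to $p$. For a ring $R$, put

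$$\varepsilon(R)=\sup\ \mathrm{t.d.}(\kappa(W):\kappa(p)),$$

where $P$ runs over the primes of $R$, $p$ over the nonzero primes of $R/P$, and $W$ over the valuation overrings of $R/P$ concentrated at $p$. An empty supremum is $0$. This is a variant of the residual transcendence degrees used in [13] and [1] to compute heights in polynomial rings.

**Proposition 1.7.** *Let $R$ be a ring with $\varepsilon(R)\le e<\infty$.*

**a)** *If $R[e]$ is a strong S-ring, then $R$ is a stably strong S-ring.*

**b)** *If $R[e+1]$ is catenarian, then $R$ is universally catenarian.*

**Proof.** Let $(P,B,q)$ be a test triple and $V$ a valuation overring of $B$ centered on $q$. Since $\operatorname{ht}q=1$, the ring $V$ is concentrated at $q$. Each prime of $W=V\cap\kappa(P)$ is contracted from $V$, so $W$ is concentrated at $p$. As $\kappa(V)$ is algebraic over $\kappa(W)$, we get

$$r+\mathrm{t.d.}(\kappa(V):\kappa(q))\le e.\tag{1}$$

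In particular $r\le e$, and (b) follows from Lemma 1.6.

For (a), by Corollary 1.4 it is enough to show that $\operatorname{ht}q[1]=1$ for each test triple. If this fails, then (C) and (1) give $r+1\le e$. The ring $C$ of Proposition 1.5 is then a factor domain of $R[e]$, hence an S-domain. That proposition now gives $\operatorname{ht}q[1]=1$, a contradiction. ◇

**Lemma 1.8.** *Let $p$ be a nonzero prime of a domain $R$, and $W$ a valuation overring centered on $p$. If $\mathrm{t.d.}(\kappa(W):\kappa(p))\ge n$, then $\operatorname{ht}p[n]\ge n+1$.*

**Proof.** Take $z_1,\dots,z_n\in W$ whose residues are algebraically independent over $\kappa(p)$. The kernel of $R[n]\to R[z_1,\dots,z_n]$ has height $n$ and is properly contained in $p[n]$. ◇

We can now prove the main result of this section.

**Theorem 1.9.** *Let $d\ge1$ and let $R$ be a ring with $\dim R\le d$.*

**a)** *If $R[d-1]$ is a strong S-ring, then $R$ is a stably strong S-ring.*

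**b)** *If $R[d]$ is catenarian, then $R$ is universally catenarian.*

**Proof.** By (B), in both cases $R[d-1]$ is a strong S-ring. By (A), every prime $p$ of a factor domain of $R$ satisfies $\operatorname{ht}p[d]=\operatorname{ht}p\le d$. Lemma 1.8 yields $\varepsilon(R)\le d-1$, and Proposition 1.7 applies. ◇

## 2. The lower bound

In this section we consider pullbacks of the form

$$\begin{matrix}R=k+\pi T&\longrightarrow&k\\ \downarrow&&\downarrow\\ T&\longrightarrow&D=T/\pi T,\end{matrix}$$

where $T$ is a Noetherian local domain containing a field $k$, and $\pi$ is a nonzero prime element of $T$. See [7] for the spectra of such rings and [14] for universal catenarity of pullbacks.

The ring $R$ is local, with maximal ideal $M=\pi T$. Since $M^2\subseteq\pi R$, a prime of $R[n]$ contains $\pi$ if and only if it contains $M[n]$. Furthermore,

$$R[n]/M[n]=k[n],\qquad R[n]_\pi=T[n]_\pi.$$

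Our first result reduces the catenarity of $R[n]$, for one given $n$, to a property of tensor products.

**Proposition 2.1.** *Assume that $T$ is universally catenarian, and let $m=\dim D$ and $n\ge0$. Suppose that, for every finitely generated field extension $F$ of $k$ with $\mathrm{t.d.}(F:k)\le n$, all maximal ideals of $D\otimes_kF$ have height $m$. Then $R[n]$ is catenarian and $\operatorname{ht}M[n]=\dim R=m+1$.*

**Proof.** The description above shows that $R[n]$ has finite dimension. For a prime $\mathfrak P$ of $R[n]$, put

$$\varphi(\mathfrak P)=\begin{cases}\operatorname{ht}\mathfrak P&\text{if }\pi\notin\mathfrak P,\\ m+1+\operatorname{ht}(\mathfrak P/M[n])&\text{if }\pi\in\mathfrak P.\end{cases}$$

We show that $\varphi(\mathfrak Q)=\varphi(\mathfrak P)+1$ for adjacent primes $\mathfrak P\subset\mathfrak Q$. If $\pi\notin\mathfrak Q$ or $\pi\in\mathfrak P$, this follows from the catenarity of $T[n]$ or of $k[n]$. So assume $\pi\in\mathfrak Q\setminus\mathfrak P$.

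Let $\mathfrak P'$ be the prime of $T[n]$ over $\mathfrak P$. Put $B=(R[n]/\mathfrak P)_{\mathfrak Q}$, and let $B'$ be the localization of $T[n]/\mathfrak P'$ at $R[n]\setminus\mathfrak Q$. Then $B$ is a one-dimensional local domain and $B'$ is a Noetherian domain. Moreover, $B'_\pi=B_\pi$ is a field, so $\dim B'\le1$ by the Artin–Tate theorem [16, Theorem 146].

The ideal $\pi B'$ is contained in the maximal ideal of $B$, so $\pi$ is not a unit of $B'$. Choose a prime of $B'$ containing $\pi$, and let $\mathfrak Q'$ be its inverse image in $T[n]$. Then $\mathfrak Q'$ lies over $\mathfrak Q$ and is adjacent to $\mathfrak P'$, and no larger prime of $T[n]$ lies over $\mathfrak Q$.

The fibre of $T[n]$ over $\mathfrak Q$ is $D[n]\otimes_{k[n]}F=D\otimes_kF$, where $F=\kappa(\mathfrak Q)$. Thus $\mathfrak Q'$ defines a maximal ideal of $D\otimes_kF$, which has height $m$ by hypothesis. Since $T[n]$ is catenarian and $k[n]\to D[n]$ is flat, [18, Theorem 15.1] gives

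$$\varphi(\mathfrak P)+1=\operatorname{ht}\mathfrak Q'=1+\operatorname{ht}(\mathfrak Q'/\pi T[n])=1+\operatorname{ht}(\mathfrak Q/M[n])+m=\varphi(\mathfrak Q).$$

Hence $R[n]$ is catenarian and $\varphi$ is its height function. In particular, $\operatorname{ht}M[n]=m+1$. The same argument with $n=0$ gives $\dim R=m+1$. ◇

We shall construct a ring $D$ that satisfies this hypothesis for $n=m$ and yet has transcendence degree $m+1$. For the rest of the section, $k$ is a countably infinite field.

The construction uses two specialization lemmas. In both, $A_0$ and $G$ are finitely generated $k$-subalgebras of a field, and $A_0[G]$ is algebraic over $A_0$. Call a prime $\mathfrak a$ of $A_0$ *admissible for $G$* if there is a prime $P$ of $A_0[G]$ such that

$$P\cap A_0=\mathfrak a,\qquad P\cap G=0,\qquad A_0[G]/P\ \text{ is algebraic over }A_0/\mathfrak a.$$

**Lemma 2.2.** *Let $\theta\in\mathrm{qf}(A_0)$ be transcendental over $G$. There is $g\ne0$ in $A_0$, with $\theta\in(A_0)_g$, having the following property. If $\mathfrak a$ is a height one prime of $A_0$ with $g\notin\mathfrak a$, and $\theta-c\in\mathfrak a_g$ for some $c\in k$, then $\mathfrak a$ is admissible for $G$.*

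**Proof.** Choose $g$ so that $\theta\in(A_0)_g$ and $E=(A_0)_g[G]$ is finite over $(A_0)_g$. Every nonzero element of $E$ divides a nonzero element of $A_0$. So, by generic flatness, we may replace $g$ by a multiple and assume that $E$ is flat over $G[\theta]$.

A prime of $E$ lying over $\mathfrak a_g$ has height one and contains $\theta-c$. By Lemma 1.1 it meets $G$ in zero. Its contraction to $A_0[G]$ is the required prime. ◇

**Lemma 2.3.** *Assume $1\le\mathrm{t.d.}(G:k)<\dim A_0$. Then each maximal ideal $\mathfrak m_0$ of $A_0$ contains infinitely many height one primes that are admissible for $G$.*

**Proof.** The elements of $\mathfrak m_0$ generate the field $\mathrm{qf}(A_0)$, so some $a\in\mathfrak m_0$ is transcendental over $G$. Since $\operatorname{ht}\mathfrak m_0\ge2$, we can choose $b\in\mathfrak m_0$ outside the minimal primes of $(a)$. At least one of $a/b$ and $a^2/b$ is transcendental over $G$. Replacing $a$ by $a^2$ if necessary, assume that $\theta=a/b$ is.

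For each $c\in k$, choose a height one prime $\mathfrak a_c\subseteq\mathfrak m_0$ containing $a-cb$. No height one prime contains both $a$ and $b$, so the $\mathfrak a_c$ are distinct and do not contain $b$. All but finitely many of them avoid the element $g$ of Lemma 2.2, and these are admissible. ◇

The next ring is a localization of a nested union of polynomial rings, a standard device for constructing Noetherian examples (see [12] and [11]). The successive choices are made so as to obtain property (b).

**Proposition 2.4.** *Let $m\ge1$, let $x=(x_1,\dots,x_m)$ and $y$ be indeterminates, and put $A=k[x]_{(x)}$ and $L=k(x,y)$. Let $\overline L$ be an algebraic closure of $L$. There is a regular local ring $D$ of dimension $m$, dominating $A$ and with quotient field $L$, such that:*

**a)** *$D/p=A/(p\cap A)$ and $\operatorname{ht}p=\operatorname{ht}(p\cap A)$ for each nonzero prime $p$ of $D$.*

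**b)** *If $F\subseteq\overline L$ is a finitely generated field extension of $k$ with $1\le\mathrm{t.d.}(F:k)<m$, then the ring $D[F]$ is not a field.*

**Proof.** Let $\mathfrak m$ be the maximal ideal of $A$. Since $k$ is countable, we can list:

- the nonzero elements $f_0,f_1,\dots$ of $A$;
- the nonzero elements $u_0,u_1,\dots$ of $L$;
- the finitely generated $k$-subalgebras $G_0,G_1,\dots$ of $\overline L$ with $1\le\mathrm{t.d.}(G_i:k)<m$.

Starting with $y_0=y$, we define $a_i\in k[x]$, $0\neq h_i\in\mathfrak m$ and $y_{i+1}\in L$ so that

$$y_i=a_i+h_iy_{i+1}.$$

In particular, $L=k(x,y_i)$ for every $i$.

Suppose $y_i$ is given. Put $C_i=k[x,y_i]$ and write $u_i=v_i/w_i$ with $v_i,w_i\in C_i$. For $f\in C_i$ and $a\in k[x]$, let $f(a)$ denote the result of substituting $a$ for $y_i$. If $m=1$, choose $a_i\in k$ with $v_i(a_i)w_i(a_i)\ne0$, and put $e_i=1$.

If $m\ge2$, choose $\gamma_i\ne0$ in $C_i$ such that

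$$E_i=(C_i)_{\gamma_i}[G_i]\ \text{ is a finite free }(C_i)_{\gamma_i}\text{-module}.$$

One of the elements $y_i,\ y_i-x_1,\dots,y_i-x_m$ is transcendental over $G_i$; call it $\theta$. By Lemma 2.2, for all but finitely many $c\in k$ the prime $(\theta-c)$ of $C_i$ is admissible for $G_i$ and does not contain $\gamma_iv_iw_i$. Fix such a $c$ and write $\theta-c=y_i-a_i$.

Let $P$ be a prime of $C_i[G_i]$ as in the definition of admissibility. The domain $C_i[G_i]/P$ is generated by $k[x]$ and a copy of $G_i$, and it is algebraic over $k[x]$. By Lemma 2.3, there is a prime element $e_i\in(x)k[x]$ that does not divide $\gamma_i(a_i)$ and generates a prime admissible for this copy of $G_i$. Taking inverse images, we obtain a prime $Q_i$ of $C_i[G_i]$ with

$$Q_i\cap C_i=(e_i,\ y_i-a_i),\qquad\gamma_i\notin Q_i,\qquad Q_i\cap G_i=0.\tag{2}$$

In both cases we finish the step by setting

$$h_i=x_1\,e_i\,v_i(a_i)\,w_i(a_i)\,f_0\cdots f_i,\qquad y_{i+1}=(y_i-a_i)/h_i.$$

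Let $U=\bigcup_iA[y_i]$, and let $f\ne0$ be in $A$. For all large $i$ we have $y_i-a_i\in fU$, so $U=A+fU$. Also $fU\cap A=fA$, since each $A[y_i]$ is a polynomial ring over $A$. Thus $U/fU=A/fA$. In particular, $\mathfrak mU$ is a maximal ideal. Put $D=U_{\mathfrak mU}$. Then

$$D/fD=A/fA\quad\text{for all nonzero }f\in A.\tag{3}$$

Since $v_i-v_i(a_i)\in h_iU$, we have $v_i\in v_i(a_i)(1+x_1U)$, and the same holds for $w_i$. So every nonzero element of $L$ is a unit of $D$ times an element of $k(x)$. By (3), $D\cap k(x)=A$. Hence every ideal of $D$ is extended from $A$, and $D$ is Noetherian.

By (3) again, extension and contraction are inverse order-preserving bijections between the nonzero primes of $A$ and those of $D$, and they preserve the factor rings. This proves (a). It also shows that $D$ has dimension $m$. Its maximal ideal is $(x)D$, so it is regular.

For (b), write $F=\mathrm{qf}(G_i)$. By (3), $e_iD$ is a prime ideal that meets $k[x]$ in $(e_i)$. It contains $y_i-a_i$. Thus $e_iD$ and $Q_iE_i$ have the same contraction to $C_i$, by (2), and some prime of $D\otimes_{C_i}E_i$ lies over both.

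This tensor product is free over $D_{\gamma_i}$. It therefore embeds in $L\otimes_{C_i}E_i=L[G_i]$, and so equals $D_{\gamma_i}[G_i]$. By contraction we obtain a prime of $D[G_i]$ that contains $e_i$ and meets $G_i$ in zero. It gives a nonzero prime of $D[F]$. ◇

**Lemma 2.5.** *Let $D$ be as in Proposition 2.4, and let $F$ be a finitely generated field extension of $k$ with $r=\mathrm{t.d.}(F:k)\le m$. Then every maximal ideal $\mathfrak n$ of $D\otimes_kF$ has height $m$.*

**Proof.** Put $p=\mathfrak n\cap D$, $\Lambda=(D\otimes_kF)/\mathfrak n$ and $s=\mathrm{t.d.}(\kappa(p):k)$. If $p=0$, then $s=m+1$. If $p\ne0$, then $s=m-\operatorname{ht}p=\dim D/p$.

The special chain lemma for tensor products [3, Lemmas 1.4 and 1.5] gives $\operatorname{ht}\mathfrak n=\operatorname{ht}p[r]+\operatorname{ht}(\mathfrak n/(p\otimes_k F))$ (see also [25]). Here $\operatorname{ht}p[r]=\operatorname{ht}p$, since $D$ is Noetherian. Moreover, $\kappa(p)\otimes_kF$ is a localization of an equidimensional affine $\kappa(p)$-algebra of dimension $r$. Hence

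$$\operatorname{ht}\mathfrak n=\operatorname{ht}p+r-\mathrm{t.d.}(\Lambda:\kappa(p)).$$

By Lemma 1.2, $\mathrm{t.d.}(\Lambda:k)=\max(r,s)$. Therefore

$$\operatorname{ht}\mathfrak n=\operatorname{ht}p+\min(r,s).$$

This equals $m$ provided $r\ge\dim D/p$. Suppose then that $r<\dim D/p$. In this case $r<s$, so the field $\Lambda=(D/p)[F]$ is algebraic over $\kappa(p)$. There are three cases.

1. If $r=0$, then $\Lambda$ is integral over $D/p$. This is impossible, since $D/p$ is not a field.

2. If $r\ge1$ and $p=0$, embed $\Lambda$ in $\overline L$ over $L$. This contradicts Proposition 2.4(b).

3. If $r\ge1$ and $p\ne0$, then $D/p=(A_0)_{\mathfrak m_0}$, where $A_0=k[x]/(p\cap k[x])$ and $\mathfrak m_0=(x)A_0$. Write $F=\mathrm{qf}(G)$ with $G$ a finitely generated $k$-algebra. Lemma 2.3 gives a nonzero prime of $A_0[G]$ that meets neither $A_0\setminus\mathfrak m_0$ nor $G\setminus\{0\}$. It survives in the field $\Lambda$, which is absurd. ◇

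We come to the main result of this section.

**Theorem 2.6.** *Let $k$ be a countably infinite field and $d\ge1$. There is an integrally closed local domain $R\supseteq k$, with $\dim R=d$ and $\mathrm{t.d.}(R:k)=d+1$, such that for all $n\geq0$:*

**a)** *$R[n]$ is catenarian if and only if $n\le d-1$.*

**b)** *$R[n]$ is a strong S-ring if and only if $n\le d-2$.*

**Proof.** Put $m=d-1$. Let $D$ be the ring of Proposition 2.4 if $m\ge1$, and let $D=k(y)$ if $m=0$. Let $\pi$ be an indeterminate, and put

$$T=D[\pi]_{(x_1,\dots,x_m,\pi)},\qquad R=k+\pi T.$$

The ring $T$ is regular, hence integrally closed and universally catenarian. An element of $\mathrm{qf}(R)=k(x,y,\pi)$ that is integral over $R$ lies in $T$. Its image in $D\subseteq k(x,y)$ is algebraic over $k$, and so lies in $k$. Thus $R$ is integrally closed.

The hypothesis of Proposition 2.1 holds with $n=m$. For $m\ge1$ this is Lemma 2.5, and for $m=0$ the rings $D\otimes_kF$ in question are Artinian. Hence $R[d-1]$ is catenarian and $\operatorname{ht}M[m]=\dim R=d$. If $d\ge2$, then $R[d-2]$ is a strong S-ring by (B).

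Now consider the overring $B=R[x_1,\dots,x_m]=k[x]+\pi T$ and its prime $q=\pi T$. The kernel of the surjection $R[m]\to B$, $X_i\mapsto x_i$, has height $m$. The inverse image of $q$ is $M[m]$, which has height $m+1$. Therefore $\operatorname{ht}q=1$.

The valuation overring $T_{\pi T}$ of $B$ is centered on $q$. Its residue field $k(x,y)$ is transcendental over $\kappa(q)=k(x)$. By (C), $B$ is not an S-domain. So $R[d-1]$ is not a strong S-ring, and by (B), $R[d]$ is not catenarian.

The assertions for the other values of $n$ follow because both properties pass to factor rings. ◇

## 3. Some consequences and examples

Recall that a finite-dimensional domain $R$ is a *Jaffard domain* if $\dim R[n]=\dim R+n$ for all $n$. The last indeterminate in Theorem 1.9(b) is needed only to guarantee this property.

**Theorem 3.1.** *A domain $R$ of finite dimension $d\ge1$ is universally catenarian if and only if it is a Jaffard domain and $R[d-1]$ is catenarian.*

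**Proof.** The conditions are necessary by (A) and (B). Conversely, assume that they hold, and let $(P,B,q)$ be a test triple. Restrict to $\kappa(P)$ a valuation overring of $B$ centered on $q$. Lemma 1.8 then gives $\operatorname{ht}p[n]\ge n+1$ for all $n\le r$.

If $r\ge d$, then $\dim R[d]\ge2d+1$, which is excluded. If $r=d-1$, then (A) and (B) give $\operatorname{ht}p=\operatorname{ht}p[d-1]\ge d$, so $\operatorname{ht}p=r+1$. If $r\le d-2$, the same equality holds by Lemma 1.6(a). Lemma 1.6(b) completes the proof. ◇

For rings with finite spectrum there are bounds that do not depend on the dimension. In particular, for $d\ge3$ no domain with finite spectrum has the properties stated in Theorem 2.6.

**Theorem 3.2.** *Let $R$ be a ring having only finitely many primes between any two given primes.*

**a)** *If $R[1]$ is a strong S-ring, then $R$ is a stably strong S-ring.*

**b)** *If $R[2]$ is catenarian, then $R$ is universally catenarian.*

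**Proof.** In both cases $R[1]$ is a strong S-ring. By Proposition 1.7, it suffices to show that $\varepsilon(R)\le1$.

Suppose not. After passing to a factor domain and localizing, we may assume that $(R,p)$ is a local domain with finite spectrum, that $W$ is a valuation overring concentrated at $p$, and that $u,u'\in W$ have algebraically independent residues over $\kappa(p)$.

Choose $a\ne0$ in $R$ such that $a$ and $au$ lie in every nonzero prime of $R$. By prime avoidance, choose $b\in p$ lying in no other prime. The prime $\bigcap_Nb^NW$ of $W$ does not contain $b$, so it is zero. Hence $b^N/a$ lies in the maximal ideal of $W$ for some $N\ge1$. Put

$$z=\frac{au}{a+b^N}.$$

Then $z\in W$ has the same residue as $u$. Since this residue is transcendental, the center of $W$ on $B=R[z]$ is $q=pB$.

Suppose there is a prime $q'$ with $0\subsetneq q'\subsetneq q$. Then $q'\cap R$ is nonzero and different from $p$. Thus $au\in q'$ and $a+b^N\notin q'$, so $z\in q'$. This is impossible, because $z$ is a unit of $W$. Therefore $\operatorname{ht}q=1$.

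The residue of $u'$ is transcendental over $\kappa(q)$. By (C), the factor domain $B$ of $R[1]$ is not an S-domain, a contradiction. ◇

We end with the first three cases of Theorem 2.6, and with the dimensions of the polynomial rings in general.

**Example 3.3.** For $d=1$ we obtain the classical domain $k+\pi\,k(y)[\pi]_{(\pi)}$. It is transcendental over $k$ but is not an S-domain. So finite generation cannot be dropped from Corollary 1.4. ◇

**Example 3.4.** For $d=2$, the ring $D$ is a discrete valuation ring of $k(x_1,y)$ with residue field $k$. The ring $R[1]$ is catenarian and $R[2]$ is not, as in the example of [2].

For $d=3$, the ring $R[1]$ is a strong S-ring and $R[2]$ is not, while $R[2]$ is catenarian and $R[3]$ is not. By Theorems 1.9 and 3.2, neither of these last two phenomena occurs in smaller dimension or with finite spectrum. ◇

**Example 3.5.** Let $R$ be the $d$-dimensional domain of Theorem 2.6. The residue field of $T_{\pi T}$ has transcendence degree $d$ over $k$, so Lemma 1.8 gives $\operatorname{ht}M[d]\ge d+1$. Combining this with (A) and the inequality $\dim R[n]\le\mathrm{t.d.}(R[n]:k)$, we find

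$$\dim R[n]=\begin{cases}d+n&\text{if }n\le d-1,\\ d+n+1&\text{if }n\ge d.\end{cases}$$

Thus $R$ is not a Jaffard domain, as Theorem 3.1 requires. ◇
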